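# Steady state engineering of mechanical cluster states on arbitrary graphs with a single squeezed reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dissipative preparation of Gaussian cluster states of $N$ mechanical resonators by means of one squeezed optical reservoir. A recent protocol [arXiv:2509.16371] achieves this for a family of rectangular graphs, using about $N$ auxiliary optical modes with individually adjustable bare couplings. We determine all the graphs that this setup can stabilize exactly, and show that with a detuned cavity it approaches two copies of any cluster state. We then prove that, with resolved mechanical frequencies and a multitone pump, one optical mode with fixed bare couplings suffices for every graph. Finally, we bound the nullifier variance from below for all excitation-conserving couplings, including time-dependent ones, and construct an exactly solvable scheme that attains the bound to first order in the mechanical damping. At fixed cavity linewidth and coupling strength, this scheme reduces the leading infidelity from at least order $N^3$ to order $N^2$.

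## I. Introduction

Engineered dissipation can turn an entangled state into the attractor of an open quantum system. In opto- and electromechanics [1] this idea has already produced stationary entanglement between two massive oscillators [2]. With many mechanical modes a natural goal is a Gaussian cluster state, the resource for measurement-based computation with continuous variables [3].

Several routes to mechanical cluster states are known. The scheme of Ref. [4] uses one cavity mode, but it is a sequence of pulses that address one collective mode at a time. The scheme of Ref. [5] is stationary and works for any graph, but needs $N$ optical modes for $N$ resonators. In principle one dissipative channel is enough, if it is assisted by a suitable Hamiltonian [6]. In particular, one squeezed reservoir can stabilize a whole passive array [7–9].

Yazdi, Zippilli and Vitali [10] have recently given an optomechanical realization of the last approach, in which auxiliary optical modes generate the array Hamiltonian. It has three limitations. First, its constraints were solved, by numerical verification, only for rectangular graphs with an odd side, and the general case was left open. Second, it needs about $N$ auxiliary modes, whose bare couplings to the resonators must be set independently. Third, its sensitivity to thermal noise grows quickly with $N$.

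Here we address all three. We solve the problem left open in Ref. [10], and extend its setup to arbitrary graphs. We then show that the auxiliary modes can be dispensed with. For two resonators a related single-cavity scheme was found by Woolley and Clerk [11]. Lastly, we optimize the couplings against thermal noise. Earlier work has analyzed the relaxation of locally damped arrays [12], proposed numerical design criteria [8], and bounded the cooling of two modes through one cavity [13]. We obtain a bound for any $N$, together with couplings that attain it to first order in the damping.

Section II defines the system, and Sec. III recalls what we need from Refs. [9,10]. Section IV treats generic graphs, Sec. V contains the results at finite mechanical damping, and Sec. VI concludes. The appendices cover specific graphs (App. A), the detuned cavity (App. B), the solution of the optimal chain (App. C), and the non-resonant corrections (App. D).

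## II. The system

We consider an optical mode $a$ and $N\ge2$ mechanical modes, collected in the column vector $b$. In a rotating frame, with $\hbar=1$, their fluctuations obey

$$
\begin{aligned}
\dot a&=-(\kappa+i\Delta)\,a-i\,g^\dagger b+\sqrt{2\kappa}\,a^{\rm in},\\
\dot b&=-(\gamma+iW)\,b-i\,g\,a+\sqrt{2\gamma}\,b^{\rm in}.
\end{aligned}\tag{1}
$$

Here $g\in\mathbb C^N$ contains the linearized couplings, $W$ is a Hermitian hopping matrix, and $\Delta$ is the detuning of the cavity from the center of the squeezed reservoir. We denote by $\mathcal M$ the drift matrix of the vector $(a,b)$, with indices $0,\dots,N$.

The reservoir is broadband, with squeezing parameter $r>0$:

$$
\langle a^{{\rm in}\dagger}(t)a^{\rm in}(t')\rangle=n_s\delta(t-t'),\qquad
\langle a^{\rm in}(t)a^{\rm in}(t')\rangle=m_s\delta(t-t'),
$$

where $n_s=\sinh^2r$ and $m_s=\sinh r\cosh r$. The mechanical baths are independent and thermal, with a common rate $\gamma$ and occupation $\bar n$. The quadratures of a mode $c$ are $x=c+c^\dagger$ and $p=-i(c-c^\dagger)$. Thus the reservoir has $p$ variance $e^{-2r}$, and the thermal variance is $v_T=2\bar n+1$.

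We use two realizations of Eq. (1).

(i) *Monochromatic drives.* This is the setup of Ref. [10]. The resonators are nearly degenerate, and far-detuned auxiliary optical modes generate $W$. The available matrices $W$ are the constant real symmetric ones, and $g$ is constant and real up to a global phase, which we absorb in $b$. We take from Ref. [10] that Eq. (1) describes this setup in the dispersive, resolved-sideband limit, where the noise of the auxiliary modes is negligible.

(ii) *One optical mode with a multitone drive.* The resonators have distinct frequencies $\omega_k$ and fixed real bare couplings $g_k^\circ\neq0$. There are no auxiliary modes, and the reservoir is centered on the cavity. The pump is shaped so that the classical intracavity amplitude is

$$
\alpha(t)=\sum_{k}\frac{g_k(t)^*}{g_k^\circ}\,e^{i\omega_kt}.\tag{2}
$$

With each $b_k$ in the frame rotating at $\omega_k$, the resonant terms give Eq. (1) with $W=0$, $\Delta=0$ and an arbitrary slowly varying $g(t)$. The remaining terms are bounded in App. D.

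## III. Model and results of Refs. [9,10]

### A. The target states

For a symmetric unitary matrix $Z$, let $|Z\rangle$ be the zero-mean Gaussian state with

$$
\langle b_k^\dagger b_l\rangle=n_s\delta_{kl},\qquad \langle b_kb_l\rangle=m_sZ_{kl}.
$$

One can write $Z=VV^T$, where $V$ is unitary and unique up to a real orthogonal factor on the right. Then $|Z\rangle$ is the pure state in which all the modes $V^\dagger b$ are equally squeezed in $p$.

Let $A$ be the adjacency matrix of a graph. It is real and symmetric with zero diagonal, and weighted edges are allowed. The corresponding cluster state [10,14] is $|Z\rangle$ with

$$
Z=\Theta Z_A\Theta,\qquad Z_A=\frac{1+iA}{1-iA},\qquad \Theta={\rm diag}(e^{-i\theta_k}).\tag{3}
$$

The phases $\theta_k$ are local rotations and may be chosen freely.

The nullifiers are $X=p-Ax$, where $x$ and $p$ are the quadratures of $\Theta^*b$. The normalized nullifiers $\tilde X=(1+A^2)^{-1/2}X$ are the $p$ quadratures of $V^\dagger b$ for

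$$
V=\Theta\,(1+iA)(1+A^2)^{-1/2}.\tag{4}
$$

We quantify the preparation by the fidelity $F$ with the target, and by the mean variance

$$
v=\frac1N\sum_k\langle\tilde X_k^2\rangle ,
$$

which equals $e^{-2r}$ in the target state.

### B. Mapping to a chain

Choose positive couplings $J_0\equiv G,J_1,\dots,J_{N-1}$. Let $K$ be the real antisymmetric $N\times N$ matrix whose nonzero entries are $K_{\ell+1,\ell}=-K_{\ell,\ell+1}=J_\ell$, and let $e_1=(1,0,\dots,0)^T$. The prescription of Ref. [9] is

$$
\Delta=0,\qquad g=iG\,Ve_1,\qquad W=iVKV^\dagger .\tag{5}
$$

In terms of $c_0=a$ and $(c_1,\dots,c_N)^T=V^\dagger b$, Eq. (1) becomes

$$
\dot c_\ell=J_{\ell-1}c_{\ell-1}-J_\ell c_{\ell+1}-\Gamma_\ell c_\ell+\sqrt{2\Gamma_\ell}\,c_\ell^{\rm in},\tag{6}
$$

with $J_{-1}=J_N=0$, $\Gamma_0=\kappa$, and $\Gamma_\ell=\gamma$ for $\ell\ge1$.

The coefficients in Eq. (6) are real, so $x$ and $p$ do not mix. The chain has no dark modes. Hence for $\gamma=0$ every $c_\ell$ acquires the squeezing of the reservoir, and $|VV^T\rangle$ is the unique mechanical steady state.

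In setup (i), both $g$ and $W$ in Eq. (5) have to be real. Reference [10] meets this requirement for rectangular graphs with an odd side, using the uniform chain $J_1=\dots=J_{N-1}$.

## IV. Extending the protocol of Ref. [10] to generic graphs

In this section $\gamma=0$, unless stated otherwise.

### A. Necessary and sufficient condition with monochromatic drives

*In setup (i), a cluster state with adjacency matrix $A$ can be made the unique mechanical steady state if and only if there are phases $\theta_k$ such that*

$$
ASA+AC+CA=S,\qquad |{\rm tr}\,C|\le1,\tag{7}
$$

*where $C={\rm diag}(\cos2\theta_k)$ and $S={\rm diag}(\sin2\theta_k)$. In that case any positive couplings $J_\ell$ can be used.*

We first show that the reachable states $|Z\rangle$ are exactly those with

$$
Z\ \text{real},\qquad {\rm tr}\,Z\in\{0,-1\}.\tag{8}
$$

The form (5) is not assumed in this argument.

Uniqueness requires that no eigenvector of $W$ be orthogonal to $g$, since such a mode would be decoupled. Equivalently, $g,Wg,\dots,W^{N-1}g$ form a basis. The matrix $\mathcal M$ is then stable, because an undamped eigenvector would have no cavity component and would be a decoupled mode.

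Let $f(t)=\sqrt{2\kappa}\,e^{\mathcal Mt}e_0$, where $e_0$ is the unit vector of the cavity. From $\mathcal M+\mathcal M^\dagger=-2\kappa e_0e_0^T$ we get $\int_0^\infty ff^\dagger dt=1$. The stationary normal correlations of $(a,b)$ are therefore $n_s$ times the identity. The anomalous ones are $m_s$ times

$$
\int_0^\infty ff^Tdt\equiv\begin{pmatrix}z_0&z^T\\ z&Z\end{pmatrix},
$$

and this matrix has norm at most one by the Cauchy–Schwarz inequality. With $\zeta=\kappa+i\Delta$, its Lyapunov equation reads

$$
\begin{aligned}
\zeta z_0+i\,g^Tz&=\kappa,\\
(\zeta+iW)z&=-i(Zg+z_0g),\\
WZ+ZW&=-gz^T-zg^T.
\end{aligned}\tag{9}
$$

If $Z$ is unitary, the norm bound forces $z=0$. The second equation then gives $Zg=-z_0g$, so $|z_0|=1$, and the first gives $\Delta=0$ and $z_0=1$. The third reduces to $ZW=-WZ$, which is the chiral symmetry of Ref. [7]. Consequently

$$
ZW^ng=(-1)^{n+1}W^ng,\qquad n=0,\dots,N-1.
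$$

These vectors form a real basis, which proves Eq. (8).

Conversely, if Eq. (8) holds, $Z$ has real orthonormal eigenvectors that can be ordered so that $Zo_\ell=(-1)^\ell o_\ell$. The matrix $V$ with columns $(-i)^\ell o_\ell$ satisfies $VV^T=Z$, and Eq. (5) yields the real couplings

$$
g=G\,o_1,\qquad W=\sum_{\ell=1}^{N-1}J_\ell\left(o_\ell o_{\ell+1}^T+o_{\ell+1}o_\ell^T\right).\tag{10}
$$

It remains to apply Eq. (8) to the matrix (3). Since $Z_A^*=Z_A^{-1}$, that matrix is real if and only if $(1+iA)\Theta^2(1+iA)$ is real. With $\Theta^2=C-iS$, this is the first relation in Eq. (7). The same relation can be written as

$$
(C-iS)(1+iA)=(1-iA)(C+SA).\tag{11}
$$

Thus $\Theta^2Z_A$ is similar to $C+SA$, and ${\rm tr}\,Z={\rm tr}\,C$. A real $Z$ has integer trace, and its sign is reversed by adding $\pi/2$ to every $\theta_k$. This completes the proof.

For a connected graph, testing Eq. (7) only requires solving a linear system. Appendix A proves this, together with the following consequences.

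(i) A connected bipartite graph is reachable if and only if the sizes of its two sublattices differ by at most one. This includes all rectangular lattices, with any side lengths and in any dimension.

(ii) Every other bipartite graph becomes reachable after adding spectator resonators.

(iii) Odd cycles, and complete graphs with $N\ge3$, are not reachable.

(iv) Some non-bipartite graphs are reachable, for example the triangular prism.

### B. Preparation of any cluster state with a detuned cavity

The obstruction just found concerns exact preparation. It can be circumvented by doubling the number of resonators.

*For every graph with $N$ vertices, setup (i) with $2N$ resonators and $\Delta\ne0$ can have a unique steady state whose fidelity with two copies of the cluster state is arbitrarily close to one.*

The mechanism is the frequency-dependent rotation of the squeezing angle by a detuned cavity, which is familiar from filter cavities [15]. For weak coupling, two normal modes of $W$ at frequencies $\pm\Omega$ relax to a two-mode squeezed state whose phase is $-\arg(\zeta^2+\Omega^2)$ modulo $\pi$.

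The matrix $Z_A\oplus(-Z_A)$ describes two copies of the cluster state, the second rotated locally by $\pi/2$. In a suitable real basis it splits into $N$ two-mode squeezed pairs with different phases. Each phase can then be set through the frequency of its pair. The explicit couplings and the proof are in App. B.

### C. Preparation of any cluster state with a single optical mode

We now turn to setup (ii), where $W=0$.

*For any graph, take $V$ from Eq. (4) and set*

$$
g(t)=iG\,V e^{-Kt}e_1 .\tag{12}
$$

*Then every initial mechanical state converges under Eq. (1) to the time-independent cluster state (3). No additional resonators are needed.*

To see this, define $c_0=a$ and $c=e^{Kt}V^\dagger b$. Substitution in Eq. (1) gives

$$
\begin{aligned}
\dot a&=-\kappa a-Gc_1+\sqrt{2\kappa}\,a^{\rm in},\\
\dot c&=(K-\gamma)c+Ge_1a+\sqrt{2\gamma}\,e^{Kt}V^\dagger b^{\rm in}.
\end{aligned}
$$

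A unitary mixing leaves identical thermal white noises unchanged. These equations are therefore the chain (6), for any $\gamma$. For $\gamma=0$ the chain relaxes to $\langle cc^T\rangle=m_s1$. Since $e^{-Kt}$ is real orthogonal,

$$
\langle bb^T\rangle=m_sVe^{-Kt}\left(e^{-Kt}\right)^TV^T=m_sVV^T
$$

at all times, as claimed.

In Eq. (5), the role of $W$ is to move excitations towards the one collective mode that touches the cavity. In Eq. (12) that collective mode moves instead, along a path that leaves the target invariant. Each component of $g(t)$ contains at most $N$ frequencies, so the amplitude (2) consists of at most $N^2$ tones near the red sidebands. Changing the graph changes only their amplitudes and phases.

## V. Results in the presence of thermal noise

### A. A lower bound on the variance of the nullifiers

*Let $\gamma>0$, and let $\Delta(t)$, $W(t)$ and $g(t)$ in Eq. (1) be arbitrary, with the time average of $|g|^2$ at most $G^2$. Then, for every graph, the long-time average of $v$ satisfies*

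$$
\overline v\ \ge\ \frac{e^{-2r}+\eta\,v_T}{1+\eta},\qquad
\eta=N\gamma\left(\frac1\kappa+\frac{\kappa+\gamma}{G^2}\right).\tag{13}
$$

To prove this, let $\Phi(t,s)$ be the propagator of $\mathcal M(t)$, and let $P$ project on the mechanical modes. Define

$$
\mathcal T(t)=2\gamma\int_{-\infty}^t\Phi(t,s)P\,\Phi(t,s)^\dagger ds
\equiv\begin{pmatrix}\mathcal T_{00}&w^\dagger\\ w&\mathcal T_b\end{pmatrix}.
$$

This matrix is the share of the commutators supplied by the thermal baths, and $1-\mathcal T\ge0$ is the share supplied by the squeezed reservoir. For time-independent networks, such matrices and the linear sum rule (15) below are discussed in Ref. [16].

For a unit vector $u$, the thermal baths contribute $v_T\,u^\dagger\mathcal T_bu$ to the variance of any quadrature of $u^\dagger b$. The reservoir contributes at least $e^{-2r}(1-u^\dagger\mathcal T_bu)$. Summing over the columns of $V$ gives

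$$
\overline v\ge e^{-2r}(1-\chi)+v_T\chi,\qquad \chi=\overline{{\rm tr}\,\mathcal T_b}/N .\tag{14}
$$

We now use the equation $\dot{\mathcal T}=\mathcal M\mathcal T+\mathcal T\mathcal M^\dagger+2\gamma P$. Since $\mathcal T$ is bounded, the time derivatives of ${\rm tr}\,\mathcal T$, $\mathcal T_{00}$ and ${\rm tr}\,\mathcal T^2$ average to zero. (If the averages do not converge, the argument applies along any subsequence on which they do.) The three conditions are, respectively,

$$
\kappa\,\overline{\mathcal T_{00}}=N\gamma(1-\chi),\tag{15}
$$

$$
\kappa\,\overline{\mathcal T_{00}}=\overline{{\rm Im}\,g^\dagger w}\le G\left(\overline{|w|^2}\right)^{1/2},\tag{16}
$$

$$
N\gamma\chi=\kappa\,\overline{\mathcal T_{00}^2}+(\kappa+\gamma)\,\overline{|w|^2}+\gamma\,\overline{{\rm tr}\,\mathcal T_b^2}.\tag{17}
$$

The Hamiltonian drops out of Eqs. (15) and (17) by cyclicity of the trace. By convexity, $\overline{{\rm tr}\,\mathcal T_b^2}\ge N\chi^2$ and $\overline{\mathcal T_{00}^2}\ge(\overline{\mathcal T_{00}})^2$. Inserting Eqs. (15) and (16) in Eq. (17), we find

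$$
N\gamma\,\chi(1-\chi)\ge N^2\gamma^2(1-\chi)^2\left(\frac1\kappa+\frac{\kappa+\gamma}{G^2}\right).
$$

Hence $\chi\ge\eta/(1+\eta)$. Since $v_T>e^{-2r}$, Eq. (13) follows from Eq. (14).

### B. The optimal chain

*Assume $N\gamma\le G$, and choose*

$$
J_\ell=\sqrt{(N-\ell)\left(\frac{G^2}{N}-\ell\gamma^2\right)},\qquad \ell=0,\dots,N-1 .\tag{18}
$$

*Then the couplings (10), for the graphs that satisfy Eq. (7), and the couplings (12), for every graph, give exactly*

$$
v=\frac{e^{-2r}+\eta'v_T}{1+\eta'},\qquad
\eta'=N\gamma\left(\frac1\kappa+\frac{\kappa+N\gamma}{G^2}\right).\tag{19}
$$

Indeed, in the chain basis $\mathcal T$ is real and constant. The stationary covariance matrices of the mechanical $x$ and $p$ quadratures are

$$
\mathcal E_{x,p}=e^{\pm2r}(1-\mathcal T_b)+v_T\mathcal T_b,\tag{20}
$$

and the symmetrized cross correlations vanish. Thus Eq. (14) is an equality. Appendix C shows that for the couplings (18) the matrix $\mathcal T$ is tridiagonal, with $\chi=\eta'/(1+\eta')$. This gives Eq. (19).

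Comparing Eqs. (13) and (19), we have

$$
1\le\frac{\eta'}{\eta}\le1+\frac{(N-1)\gamma}{\kappa}.
$$

The chain (18) is therefore optimal to first order in $\gamma$, for every $N$, $\kappa$ and $G$, even among time-dependent protocols. For the ratio $\gamma/\kappa=10^{-5}$ used in Ref. [10], and for $N\le100$, its excess variance $v-e^{-2r}$ is within $0.1\%$ of the bound.

As $\gamma\to0$ the couplings become $J_\ell=G\sqrt{1-\ell/N}$. This is the reversed Jacobi matrix of the Hermite polynomials, known from random matrix theory [17]. All its normal modes have the same weight on the damped site.

Appendix C also gives

$$
\|\mathcal T\|\le3\gamma\tau,\qquad \|e^{\mathcal Mt}\|\le2e^{-t/4\tau},\qquad
\tau=N\left(\frac1\kappa+\frac{\kappa}{G^2}\right),\tag{21}
$$

where $\mathcal M$ is written in the chain basis. The relaxation time thus grows at most linearly with $N$. Moreover, each individual nullifier obeys

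$$
\langle X_k^2\rangle\le(1+A^2)_{kk}\left(e^{-2r}+3\gamma\tau\,v_T\right).
$$

### C. Comparison with the uniform chain

For any chain, the Gaussian overlap formula and Eq. (20) give

$$
F=\prod_\pm\det(1+\nu_\pm\mathcal T_b)^{-1/2}\ \ge\ e^{-\nu N\chi},
$$

where $\nu_\pm=(v_Te^{\pm2r}-1)/2$ and $\nu=(\nu_++\nu_-)/2$. In particular, $1-F=\nu N\chi+O(\gamma^2)$. For the couplings (18),

$$
1-F=\nu\gamma\left[\frac{N^2}{\kappa}+\frac{\kappa N^2}{G^2}\right]+O(\gamma^2).\tag{22}
$$

Now consider any constant couplings, and let $u_j$ be orthonormal eigenvectors of $W$. Stationarity of $u_j^\dagger\mathcal T_bu_j$ implies

$$
|u_j^\dagger g|\,|u_j^\dagger w|\ge\gamma\,(1-u_j^\dagger\mathcal T_bu_j)\ge\gamma(1-N\chi).
$$

When $N\chi<1$, Eqs. (15) and (17) then yield

$$
\frac{N\chi}{(1-N\chi)^2}\ge\gamma\left[\frac{N^2}{\kappa}+\kappa\sum_j|u_j^\dagger g|^{-2}\right].
$$

For the uniform chain of Ref. [10], whatever the common value of $J_1,\dots,J_{N-1}$,

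$$
|u_j^\dagger g|^2=\frac{2G^2}{N+1}\sin^2\frac{j\pi}{N+1}.
$$

Using $\sum_{j=1}^N\sin^{-2}[j\pi/(N+1)]=N(N+2)/3$, we obtain

$$
1-F_{\rm unif}\ge\nu\gamma\left[\frac{N^2}{\kappa}+\frac{\kappa N(N+1)(N+2)}{6G^2}\right]+O(\gamma^2).\tag{23}
$$

At equal $\kappa$ and $G$, Eq. (22) thus improves on the uniform chain by a factor of order $N$. For $G=\kappa$ the factor is at least $1.5$, $2.8$ and $9$ for $N=9$, $25$ and $100$, respectively. If $\kappa$ is optimized separately for each chain at fixed $G$, the factor is still at least $\sqrt{N/6}$.

### D. Conditions for the single-mode protocol

Finally, we collect conditions under which these results hold for the full linearized dynamics of setup (ii).

(a) The frequencies satisfy $\omega_1<\dots<\omega_N\le3\omega_1/2$. We call $\delta$ their smallest spacing.

(b) The bare couplings are nonzero. We set $\rho=\max_k|g_k^\circ|/\min_k|g_k^\circ|$.

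(c) The pump realizes Eqs. (2), (12) and (18), with $0\le N\gamma\le G$.

(d) The parameter

$$
\varepsilon=\frac{\rho G\,(\kappa+\rho NG)\,\tau}{\delta}\tag{24}
$$

is below a numerical constant $\varepsilon_0$.

*Under these conditions the full linearized dynamics is exponentially stable. In the long-time regime, the standard deviation of every normalized quadrature differs from its value under Eq. (1) by at most $C_0\,\varepsilon\,\max(e^r,\sqrt{v_T})$, uniformly in time.*

The constants $\varepsilon_0$ and $C_0$ are independent of $N$, of the graph, and of all other parameters. The proof, given in App. D, includes the cross talk between tones, the counter-rotating terms, and the radiation-pressure shift of the cavity. For $G=\kappa$ and $\rho=1$ one has $\varepsilon=2N(N+1)\kappa/\delta$. This estimate is sufficient, and we do not claim that it is sharp.

## VI. Conclusions

One squeezed reservoir is enough to stabilize a mechanical cluster state on any graph. In the setup of Ref. [10], Eq. (7) decides which graphs can be prepared exactly, and a detuned cavity approaches two copies of any other. With resolved mechanical frequencies, the modulation (12) prepares every graph with one optical mode and fixed bare couplings. In both exact schemes, the couplings (18) minimize the mean nullifier variance to first order in the mechanical damping.

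The single-mode scheme replaces the auxiliary optical modes with up to $N^2$ phase-locked tones, and it requires a cavity linewidth well below the mechanical frequency spacing. The bound (13) applies to excitation-conserving couplings, one engineered reservoir and equal mechanical damping rates. Within this class, it shows that the rate $(1/\kappa+\kappa/G^2)^{-1}$ must grow in proportion to $N\gamma$ if a given nullifier variance is to be maintained at $\gamma\ll\kappa$.

## Appendix A: Considerations on specific graphs

The first relation in Eq. (7) is linear in the diagonal matrices $C$ and $S$, apart from the normalization $C^2+S^2=1$. It is a real analogue of the linear tests for local equivalence of discrete graph states [18,19]. As in Ref. [19], connectivity takes care of the normalization.

Let $(C,S)$ be any real diagonal solution, and put $D=C-iS$ and $R=C+SA$. Equation (11) and its complex conjugate give

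$$
D^*D\,(1+iA)=(1+iA)R^2 .
$$

The real part gives $R^2=D^*D$, and the imaginary part then gives $[D^*D,A]=0$. On a connected graph, $C^2+S^2=D^*D$ is therefore a multiple of the identity. Every nonzero solution can be normalized, and the normalized solutions form a sphere in the solution space.

If this space is one-dimensional, the sphere consists of two opposite points. In higher dimension the sphere is connected. Then ${\rm tr}\,C={\rm tr}\,Z$, being continuous, integer valued and odd under $(C,S)\to(-C,-S)$, must vanish. In both cases $|{\rm tr}\,C|$ is the same for all normalized solutions, so it is enough to test one.

The statements of Sec. IV A now follow.

(i) On a bipartite graph, take $S=0$, with $C_{kk}=\pm1$ on the two sublattices. Then $|{\rm tr}\,C|$ is the difference between their sizes.

(ii) An isolated vertex admits $S_{kk}=0$ with either sign of $C_{kk}$. Adding such vertices removes any imbalance.

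(iii) For an unweighted graph, the diagonal of Eq. (7) reads $As=s$, where $s_k=S_{kk}$. If $1$ is not an eigenvalue of $A$, then $S=0$ and $C_{kk}=-C_{ll}$ on every edge, so the graph must be bipartite. This excludes odd cycles, whose eigenvalues are $2\cos(2\pi j/N)$. It also excludes complete graphs with $N\ge3$, whose eigenvalues are $N-1$ and $-1$.

(iv) For the prism, $A=A_3\otimes1+1\otimes\sigma_x$, where the triangle satisfies $A_3^2=A_3+2$. Put $E=1\otimes\sigma_z$. Then $AEA=(A_3+1)\otimes\sigma_z$ and $AE+EA=2A_3\otimes\sigma_z$. Hence $C=E/\sqrt5$ and $S=-2E/\sqrt5$ satisfy Eq. (7).

## Appendix B: Steady state with a detuned cavity

Let $o_1,\dots,o_N$ be real orthonormal eigenvectors of $A$. Choose $\phi$ so that none of the corresponding eigenvalues $e^{i\phi_j}$ of $e^{i\phi}Z_A$ is real. The target

$$
Z_{\rm t}=e^{i\phi}\left[Z_A\oplus(-Z_A)\right]
$$

consists of two copies of the form (3). In the real orthonormal basis $u_{\pm j}=(o_j,\pm o_j)/\sqrt2$, it acts as $Z_{\rm t}u_{\pm j}=e^{i\phi_j}u_{\mp j}$.

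Take $\Delta>0$, distinct frequencies $\Omega_j=-\Omega_{-j}>0$, signs $\sigma_{\pm j}$, and a small dimensionless parameter $q$. For $j=\pm1,\dots,\pm N$, define the real couplings

$$
Wu_j=(\Omega_j+q^2\Delta)\,u_j,\qquad g_j\equiv u_j^Tg=q\,\sigma_j\,|\zeta-i\Omega_j| .
$$

The spectrum of $W$ is simple and all $g_j$ are nonzero, so the steady state is unique.

We solve Eq. (9) in this basis as $q\to0$. All the unknowns are bounded by one. The second equation gives $z=O(q)$. The first then gives $z_0=\kappa/\zeta+O(q^2)$, and the third gives $Z_{jl}=O(q^2)$ for $l\ne-j$. Returning to the second equation,

$$
z_j=-i\,\frac{Z_{j,-j}\,g_{-j}+\kappa g_j/\zeta}{\zeta+i\Omega_j}+O(q^3).
$$

The $(j,-j)$ entry of the third equation is $2q^2\Delta Z_{j,-j}+g_jz_{-j}+g_{-j}z_j=0$. It becomes

$$
2q^2(\Delta-i\zeta^*)Z_{j,-j}-\frac{2i\kappa\,g_jg_{-j}}{\zeta^2+\Omega_j^2}=O(q^4).
$$

Since $\Delta-i\zeta^*=-i\kappa$, we obtain

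$$
Z_{j,-j}=-\sigma_j\sigma_{-j}\,\frac{|\zeta^2+\Omega_j^2|}{\zeta^2+\Omega_j^2}+O(q^2).
$$

With suitable signs, the leading term equals $e^{i\phi_j}$ when

$$
\Omega_j^2=\Delta^2-\kappa^2-2\kappa\Delta\cot\phi_j .
$$

These values are all positive for large enough $\Delta$. If some coincide, we first displace them by arbitrarily small amounts, and then take $q$ small. In this way $Z$ can be made arbitrarily close to $Z_{\rm t}$. The steady state is Gaussian and its normal correlations equal those of the target, so the fidelity approaches one.

## Appendix C: Steady-state solution of the optimal chain

Write $\mathcal T=\gamma Y$ in the chain basis. The equation $\mathcal MY+Y\mathcal M^T=-2P$ has a unique solution, because $\mathcal M$ is stable. Its entries are

$$
J_{k-1}Y_{k-1,l}-J_kY_{k+1,l}+J_{l-1}Y_{k,l-1}-J_lY_{k,l+1}-(\Gamma_k+\Gamma_l)Y_{kl}=-2P_{kl}.\tag{C1}
$$

Let $\lambda=N/[G^2(1+\eta')]$. We claim that $Y$ is the symmetric tridiagonal matrix with

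$$
\begin{aligned}
Y_{k,k+1}&=-\lambda J_k,\qquad Y_{00}=\lambda G^2/\kappa,\\
Y_{kk}&=\lambda\left[G^2/\kappa+\kappa+(2k-1)\gamma\right]\quad(k\ge1).
\end{aligned}\tag{C2}
$$

By symmetry it suffices to check Eq. (C1) for $l\ge k$.

- For $l>k+2$, every term vanishes.
- For $l=k+2$, the two nonzero terms are $\pm\lambda J_kJ_{k+1}$, and they cancel.
- For $l=k+1$, the equation is $Y_{k+1,k+1}-Y_{kk}=\lambda(\Gamma_k+\Gamma_{k+1})$, which holds.
- For $l=k=0$, it is $\lambda G^2=\kappa Y_{00}$, which holds.
- For $l=k\ge1$, it is $\lambda(J_{k-1}^2-J_k^2)+\gamma Y_{kk}=1$. Equation (18) gives $J_{k-1}^2-J_k^2=G^2/N+(N-2k+1)\gamma^2$. The left-hand side is therefore $\lambda G^2(1+\eta')/N=1$.

Averaging the mechanical diagonal entries gives

$$
\chi=\gamma\lambda\left(G^2/\kappa+\kappa+N\gamma\right)=\frac{\eta'}{1+\eta'} .
$$

To obtain Eq. (21), we use $J_k\le G$, $N\gamma\le G$ and $2G\le G^2/\kappa+\kappa$. The row sums of Eq. (C2) then give

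$$
\|Y\|\le\frac N{G^2}\left(\frac{G^2}\kappa+\kappa+4G\right)\le3\tau .
$$

Also $Y=2\int_0^\infty e^{\mathcal Mt}Pe^{\mathcal M^Tt}dt\ge0$. Hence $Q=Y+\tau$ satisfies $\tau\le Q\le4\tau$. Since $\kappa\tau\ge1$,

$$
\mathcal MQ+Q\mathcal M^T=-2P-2\tau\,{\rm diag}(\Gamma_\ell)\le-2\le-\frac{Q}{2\tau} .
$$

It follows that $e^{\mathcal Mt}Qe^{\mathcal M^Tt}\le e^{-t/2\tau}Q$, and so $\|e^{\mathcal Mt}\|\le2e^{-t/4\tau}$. This argument also applies at $\gamma=0$.

## Appendix D: Evaluation of the non-resonant corrections

In the frames of setup (ii), the full linearized Hamiltonian is

$$
H=\Delta_c(t)\,a^\dagger a+(\alpha^*a+\alpha a^\dagger)\sum_kg_k^\circ\left(b_ke^{-i\omega_kt}+b_k^\dagger e^{i\omega_kt}\right).
$$

Here $\Delta_c=2\sum_kg_k^\circ\,{\rm Re}\,\beta_k$, and $\beta_k$ is the bounded solution of

$$
\dot\beta_k=-(\gamma+i\omega_k)\beta_k-ig_k^\circ|\alpha|^2 .
$$

The pump $E(t)$ that produces Eq. (2) is defined by $\dot\alpha=-(\kappa+i\Delta_c)\alpha-iE$. Below, $\lesssim$ denotes an inequality up to a numerical constant, uniform in time. Condition (a) implies $N\delta\le\omega_1$, and Eq. (24) implies $G/\omega_1\le\varepsilon$.

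### 1. Shift of the cavity frequency

The function $|\alpha|^2$ is a trigonometric polynomial bounded by $NG^2/\min_k|g_k^\circ|^2$. Since $\|K\|\le2G$, its frequencies do not exceed $\omega_1/2+4G$, which is at most $3\omega_1/4$ for $\varepsilon\le1/16$. Bernstein's inequality then gives $\sup|\partial_t^n|\alpha|^2|\le(3\omega_1/4)^n\sup|\alpha|^2$. Therefore the series

$$
\beta_k=-ig_k^\circ\sum_{n\ge0}\frac{(-\partial_t)^n|\alpha|^2}{(\gamma+i\omega_k)^{n+1}}
$$

converges, with $|\beta_k|\le4|g_k^\circ|\sup|\alpha|^2/\omega_1$. It follows that

$$
|\Delta_c|\le8\rho^2NG^2/\delta .
$$

### 2. Oscillating couplings

The other terms omitted in Eq. (1) are $\sum_k(h_k^-b_k^\dagger a+h_k^+b_ka)+{\rm h.c.}$, with

$$
h_k^-=\sum_{l\ne k}\frac{g_k^\circ}{g_l^\circ}\,g_l\,e^{i(\omega_k-\omega_l)t},\qquad
h_k^+=\sum_l\frac{g_k^\circ}{g_l^\circ}\,g_l\,e^{-i(\omega_k+\omega_l)t}.
$$

Their Euclidean norms satisfy $|h^\pm|\le\rho NG$. Define $f^-$ and $f^+$ by dividing each term of these sums by $i(\omega_k-\omega_l)$ and $-i(\omega_k+\omega_l)$, respectively.

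The Montgomery–Vaughan inequality [20] states that, for real numbers $\omega_k$ separated by at least $\delta$, the matrix with zero diagonal and entries $1/(\omega_k-\omega_l)$ has norm at most $\pi/\delta$. The matrix $1/(\omega_k+\omega_l)$ has norm at most $N/(2\omega_1)\le1/\delta$. Using $|g|=G$ and $|\dot g|=GJ_1\le G^2$, we get

$$
|f^\pm|\le\pi\rho G/\delta,\qquad|\dot f^\pm-h^\pm|\le\pi\rho G^2/\delta .
$$

### 3. Stability and error

The vector $\xi$ of all quadratures obeys

$$
\dot\xi=(\mathcal R+\mathcal B+\mathcal B_c)\,\xi+\xi^{\rm in}.
$$

Here $\mathcal R$ is the drift of Eq. (1), $\mathcal B$ is the real-linear function of $h^\pm$ generated by the oscillating couplings, and $\mathcal B_c$ is generated by $\Delta_c$. We have $\|\mathcal R\|\le\kappa+2G$. The transformation to the chain basis is unitary, so by Eq. (21) the propagator of $\mathcal R$ has norm at most $2e^{-(t-s)/4\tau}$.

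Let $\mathcal F$ be obtained from $\mathcal B$ by replacing $h^\pm$ with $f^\pm$. Then

$$
\|\mathcal F\|\lesssim\frac{\rho G}{\delta}\le\frac{\varepsilon}{(\kappa+G)\tau}\le\varepsilon .
$$

For small $\varepsilon$ we can set $\xi=(1+\mathcal F)\xi'$, which gives

$$
\dot\xi'=(\mathcal R+\mathcal D)\,\xi'+(1+\mathcal F)^{-1}\xi^{\rm in},
$$

$$
\mathcal D=(1+\mathcal F)^{-1}\left\{[\mathcal R,\mathcal F]+\mathcal B\mathcal F+\mathcal B-\dot{\mathcal F}+\mathcal B_c(1+\mathcal F)\right\}.
$$

The preceding estimates give $\|\mathcal D\|\lesssim\varepsilon/\tau$. For a small enough $\varepsilon_0$, Gronwall's inequality bounds the propagator of $\mathcal R+\mathcal D$ by $2e^{-(t-s)/8\tau}$. This proves stability.

Let $\xi_0$ be the long-time solution of Eq. (1), driven by the same noise. Let $\|\xi\|_*$ be the supremum of $\langle(u^T\xi)^2\rangle^{1/2}$ over times and real unit vectors $u$. Since Eq. (1) is passive,

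$$
\|\xi_0\|_*\le\Lambda\equiv\max(e^r,\sqrt{v_T}).
$$

The difference $\xi'-\xi_0$ evolves with the drift $\mathcal R+\mathcal D$ and has two sources.

- The source $\mathcal D\xi_0$ contributes at most $16\tau\Lambda\sup_t\|\mathcal D\|\lesssim\varepsilon\Lambda$ to $\|\xi'-\xi_0\|_*$, by the triangle inequality.
- The source $[(1+\mathcal F)^{-1}-1]\xi^{\rm in}$ is white noise. The diffusion matrix of $\xi^{\rm in}$ has norm at most $2(\kappa+G)\Lambda^2$, so this source contributes $\lesssim\sqrt{(\kappa+G)\tau}\,\Lambda\sup_t\|\mathcal F\|\lesssim\varepsilon\Lambda$.

Finally, $\xi-\xi'=\mathcal F\xi'$ is also of order $\varepsilon\Lambda$. Hence $\|\xi-\xi_0\|_*\lesssim\varepsilon\Lambda$, which proves the statement of Sec. V D.

## References

[1] M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).

[2] C. F. Ockeloen-Korppi et al., Nature **556**, 478 (2018).

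[3] N. C. Menicucci et al., Phys. Rev. Lett. **97**, 110501 (2006).

[4] O. Houhou, H. Aissaoui, and A. Ferraro, Phys. Rev. A **92**, 063843 (2015).

[5] N. Yazdi, S. Zippilli, and D. Vitali, *Generation of stable Gaussian cluster states in optomechanical systems with multifrequency drives*, arXiv:2309.08686.

[6] K. Koga and N. Yamamoto, Phys. Rev. A **85**, 022103 (2012).

[7] Y. Yanay and A. A. Clerk, Phys. Rev. A **98**, 043615 (2018).

[8] Y. Yanay, *An algorithm for tailoring a quadratic lattice with a local squeezed reservoir to stabilize generic chiral states with non-local entanglement*, arXiv:2002.05224.

[9] S. Zippilli and D. Vitali, Phys. Rev. Lett. **126**, 020402 (2021).

[10] N. Yazdi, S. Zippilli, and D. Vitali, *Multimode Gaussian steady state engineering in optomechanical systems with a squeezed reservoir*, arXiv:2509.16371.

[11] M. J. Woolley and A. A. Clerk, Phys. Rev. A **89**, 063805 (2014).

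[12] Y. Yanay and A. A. Clerk, *Reservoir engineering with localized dissipation: dynamics and pre-thermalization*, arXiv:2001.05409.

[13] M. Darvishi and B. M. Rodríguez-Lara, *Limits to simultaneous mechanical cooling through a single optical mode*, arXiv:2612.04807.

[14] S. Zippilli and D. Vitali, *Possibility to generate any Gaussian cluster state by a multi-mode squeezing transformation*, arXiv:2007.12772.

[15] H. J. Kimble, Y. Levin, A. B. Matsko, K. S. Thorne, and S. P. Vyatchanin, Phys. Rev. D **65**, 022002 (2001).

[16] F. Massel, *Quantum limits on squeezing*, arXiv:2604.22500.

[17] I. Dumitriu and A. Edelman, Ann. Inst. H. Poincaré Probab. Stat. **41**, 1083 (2005).

[18] M. Van den Nest, J. Dehaene, and B. De Moor, Phys. Rev. A **70**, 034302 (2004).

[19] M. Bahramgiri and S. Beigi, *Graph states under the action of local Clifford group in non-binary case*, arXiv:quant-ph/0610267.

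[20] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).
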